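\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Volume and distance comparison]{Sub-Riemannian volume and distance comparison without heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the volume doubling and distance comparison theorems of Baudoin, Bonnefont, Garofalo and Munive for manifolds that satisfy the generalized curvature dimension inequality. Both theorems are obtained by integrating one gradient estimate for the heat semigroup, once along curves and once over the manifold. The estimate is derived directly from the curvature dimension inequality. No bound on the heat kernel is used, and all constants are explicit.
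\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of the comparison theorem of Baudoin, Bonnefont, Garofalo and Munive \cite{BBGM}. Under the generalized curvature dimension inequality of Baudoin and Garofalo \cite{BG}, with a curvature parameter of either sign, that theorem controls the growth of sub-Riemannian balls and bounds the sub-Riemannian distance by its Riemannian approximations.

The background is the work of Nagel, Stein and Wainger \cite{NSW}. They showed that, on a compact set, the distance $d$ of a bracket generating system is at most a constant times a power of a Riemannian distance $d_R$, and that small balls are doubling. Their constants depend on the compact set. In \cite{BBGM} a curvature bound makes them uniform. The statement is easiest to read for a Sasakian manifold, where $d_R$ is the distance of the Webster metric, $\mu$ is its volume, and $B(x,r)$ is a ball for $d$.

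\begin{theorem}[\cite{BBGM}]\label{T:sasaki}
Let $\M$ be a complete Sasakian manifold of dimension $2n+1$ whose Tanaka--Webster Ricci curvature is at least $\rho_1\in\R$ in horizontal directions.
\begin{enumerate}
\item There is $C=C(n,\rho_1)$ such that $d\le C\max\{d_R,\sqrt{d_R}\}$ on $\M\times\M$.
\item Given $R>0$, there is $C=C(R,n,\rho_1)$ such that, with $Q=\log_2C$,
\[
\mu(B(x,tr))\ge C^{-1}t^Q\mu(B(x,r)),\qquad x\in\M,\quad 0\le t\le1,\quad 0<r\le R.
\]
\end{enumerate}
\end{theorem}

We prove the general form of both assertions, Theorems \ref{T:volume} and \ref{T:distance} below, under the hypotheses of \cite{BBGM}.

The original argument builds on \cite{BBG}, where the curvature is nonnegative. A reverse logarithmic Sobolev inequality, a reverse Harnack inequality and a small time asymptotic estimate give a lower bound for the heat content of balls. Together with the Li--Yau inequality of \cite{BG}, this leads to on-diagonal heat kernel bounds and to doubling. The distances are then compared by setting a Gaussian lower bound in the Riemannian distance against a Gaussian upper bound in the sub-Riemannian one. The distance estimate for nonnegatively curved Sasakian manifolds had appeared in \cite{BB}.

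For the volume estimate a more direct route is now known. Baudoin and Yang \cite[Theorem A(b)]{BY} deduce it, on general Dirichlet spaces and with a sharp exponential rate, from a Li--Yau inequality for the heat kernel. Their route passes through a Harnack inequality, integrated gradient estimates and first moments. Related arguments on graphs are in \cite{Mu,Zh,DLZ}. For the distance estimate, in this generality, we know of no earlier proof that avoids the two Gaussian bounds.

Our proof rests on the inequality
\begin{equation}\label{intro}
\sqrt{\Gamma(U)+s^2\Gamma^Z(U)}\le\partial_sU+\frac NsU,\qquad U=P_{s^2}f,\quad f\ge0,
\end{equation}
valid for $s$ below the curvature scale. Here $P_t$ is the heat semigroup, and $\Gamma$, $\Gamma^Z$ are the squared horizontal and vertical gradients. This is a weak form of the Li--Yau inequality, and its right-hand side is linear in $U$. Integrated along a curve, it says that $s^NU$ is nondecreasing. Integrated over $\M$, it says that $P_{s^2}$ changes a $1$-Lipschitz function by at most $2Ns$.

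The main new observation is that these two facts, applied to the distance function itself, give the distance comparison in one line, namely \eqref{oneline}. Neither Gaussian bound is needed, and the volume of balls does not enter. Applied to a tent function, the same two facts give doubling. For that half we claim no new scheme, since it is the one of \cite{BY} and of the papers on graphs. The saving there is that \eqref{intro} acts directly on test functions, so that no passage to the heat kernel and no Dirichlet space calculus are required. We also prove \eqref{intro} in full, rather than quote the Li--Yau inequality.

Section 2 fixes the setting and states the results. Section 3 proves \eqref{intro} and its two consequences. The volume and distance theorems are proved, independently of each other, in Sections 4 and 5.

\section{The curvature dimension inequality and the main results}

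The setting is that of \cite{BG,BBGM}. Let $\M$ be a smooth connected manifold with a smooth positive measure $\mu$. Let $L$ be a smooth, locally subelliptic diffusion operator with $L1=0$, symmetric and nonpositive on $C_0^\infty(\M)\subset L^2(\mu)$. Put
\[
\Gamma(f,g)=\tfrac12\big(L(fg)-fLg-gLf\big).
\]
Let $\Gamma^Z$ be a second nonnegative symmetric bilinear form on $C^\infty(\M)$ which obeys the Leibniz rule in each argument. We write $\Gamma(f)=\Gamma(f,f)$, $\Gamma^Z(f)=\Gamma^Z(f,f)$, and
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad
\Gamma_2^Z(f)=\tfrac12L\Gamma^Z(f)-\Gamma^Z(f,Lf).
\]
For $\tau\ge0$ we set
\[
|\nabla f|_\tau=\sqrt{\Gamma(f)+\tau^2\Gamma^Z(f)}.
\]
An absolutely continuous curve $\gamma$ is \emph{$\tau$-subunit} if, at almost every time, $|df(\gamma')|\le|\nabla f|_\tau(\gamma)$ for all smooth $f$. The infimum of the times in which such a curve can travel from $x$ to $y$ is denoted by $d_\tau(x,y)$. The sub-Riemannian distance is $d=d_0$, and its open balls are $B(x,r)$. It is assumed to be finite and complete, and it is continuous by subellipticity \cite{FP}. The word \emph{Lipschitz} will always refer to $d$. Comparing the gradients and rescaling time, we have
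\begin{equation}\label{rescale}
d_s\le\max\{1,\tau/s\}\,d_\tau,\qquad s>0,\quad\tau\ge0.
\end{equation}

\begin{definition}[\cite{BG}]
Let $\rho_1\in\R$, $\rho_2>0$, $\kappa\ge0$ and $0<m<\infty$. The condition $\mathrm{CD}(\rho_1,\rho_2,\kappa,m)$ means that, for all $f\in C^\infty(\M)$ and $\nu>0$,
\begin{equation}\label{CD}
\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\frac1m(Lf)^2+\Big(\rho_1-\frac\kappa\nu\Big)\Gamma(f)+\rho_2\Gamma^Z(f).
\end{equation}
\end{definition}

From now on we assume \eqref{CD} and the three standing hypotheses of \cite{BBGM}, in which $P_t=e^{tL}$.
\begin{itemize}
\item[(H.1)] There are $h_k\in C_0^\infty(\M)$ with $h_k\nearrow1$ and $\|\Gamma(h_k)\|_\infty+\|\Gamma^Z(h_k)\|_\infty\to0$.
\item[(H.2)] $\Gamma(f,\Gamma^Z(f))=\Gamma^Z(f,\Gamma(f))$ for all smooth $f$.
\item[(H.3)] $P_t1=1$, and $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded on $\M\times[0,T]$ whenever $f\in C_0^\infty(\M)$ and $T<\infty$.
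\end{itemize}

Only general properties of the semigroup will be used (see \cite{BG}). It is given by symmetric Markov kernels, so it preserves the integral of a nonnegative or integrable function. For bounded $f$, the function $P_tf$ is a smooth solution of the heat equation on $\M\times(0,\infty)$. For $f\in C_0^\infty(\M)$ one has $LP_tf=P_tLf$. Finally, the maximum principle holds: if $W$ is smooth and bounded on $\M\times[\delta,T]$, then
\begin{equation}\label{max}
(L-\partial_t)W\ge0\quad\Longrightarrow\quad W(\cdot,T)\le\sup_\M W(\cdot,\delta).
\end{equation}
Indeed, the diffusion $X$ generated by $L$ does not explode, because $P_t1=1$. By It\^o's formula, $W(X_t,T-t)$, $0\le t\le T-\delta$, is a bounded local submartingale, hence a submartingale.

Our constants are
\[
K=\max\{-\rho_1,0\},\qquad\alpha=2+\frac{3(\kappa+1)}{2\rho_2},\qquad N=m\alpha+\frac{\alpha^2}8.
\]
Note that $N\ge1/2$ and that $N$ does not depend on $\rho_1$.

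\begin{theorem}\label{T:volume}
Let $C_1=2(12N)^N$. For all $x\in\M$ and $R>0$,
\[
\mu(B(x,2R))\le C_1^{\,1+3\sqrt K R}\,\mu(B(x,R)).
\]
\end{theorem}

\begin{theorem}\label{T:distance}
Let $C_2=2N(1+2^{N+1})$. For all $x,y\in\M$ and $\tau\ge0$,
\[
d(x,y)\le C_2\Big(\sqrt{\tau\,d_\tau(x,y)}+\big(1+2\tau\sqrt K\big)\,d_\tau(x,y)\Big).
\]
\end{theorem}

These statements contain the main results of \cite{BBGM}, including their dependence on the curvature. Since $3\sqrt KR\le\frac32(1+KR^2)$, the first gives a doubling constant $C\exp(C'KR^2)$, with $C,C'$ depending only on $\rho_2,\kappa,m$. The second gives
\[
d\le C_2\big(1+\sqrt\tau+2\tau\sqrt K\big)\max\{\sqrt{d_\tau},d_\tau\}.
\]

To recover Theorem \ref{T:sasaki}, recall from \cite{BG} that under its assumptions the sub-Laplacian satisfies $\mathrm{CD}(\rho_1,n/2,1,2n)$ and (H.1)--(H.3), with $\Gamma^Z(f)$ the square of the derivative of $f$ along the Reeb field. Then $d_R=d_1$, which gives (1). For (2), put $C=C_1^{1+3\sqrt KR}$. Given $0<t\le1$, choose $j\ge0$ with $2^{-j}\le t<2^{1-j}$, apply Theorem \ref{T:volume} $j$ times, and note that $C^j\le Ct^{-Q}$.

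\section{Gradient and Harnack inequalities}

The next proposition is the only place where curvature is used. Its proof is the semigroup proof of the Li--Yau inequality \cite{LY,BL,BG}, reduced to a single subsolution by restricting to times $t$ with $Kt\le1$.

\begin{proposition}\label{P:gradient}
Let $0\le f\in C_0^\infty(\M)$ and $U(x,s)=P_{s^2}f(x)$. If $s>0$ and $Ks^2\le1$, then
\begin{equation}\label{gradient}
|\nabla U|_s\le\partial_sU+\frac NsU.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\ve>0$. Put $u=P_tf+\ve$, $v=\ln u$ and $H=L-\partial_t$, so that $Lu/u=\partial_tv=Lv+\Gamma(v)$. For any smooth $F$,
\[
H(uF)=u\big(HF+2\Gamma(v,F)\big),\qquad\text{while}\qquad H\Gamma^Z(v)=2\Gamma_2^Z(v)-2\Gamma^Z(v,\Gamma(v)).
\]
Hence (H.2) gives $H(u\Gamma^Z(v))=2u\Gamma_2^Z(v)$. In the same way, $H(u\Gamma(v))=2u\Gamma_2(v)$. Consider
\[
W=t^2u\Gamma(v)+\frac{2\rho_2}3t^3u\Gamma^Z(v)-\alpha t^2Lu-\frac{m\alpha^2}2tu,\qquad0<t\le s^2.
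\]
Using $Hu=H(Lu)=0$, and then \eqref{CD} with $\nu=2\rho_2t/3$, we find
\begin{align*}
\frac{HW}u&=2t^2\big(\Gamma_2(v)+\nu\Gamma_2^Z(v)\big)-2t\Gamma(v)-2\rho_2t^2\Gamma^Z(v)+2\alpha t\big(Lv+\Gamma(v)\big)+\frac{m\alpha^2}2\\
&\ge\frac2m\Big(tLv+\frac{m\alpha}2\Big)^2+2t\Big(\alpha-1-\frac{3\kappa}{2\rho_2}-Kt\Big)\Gamma(v)\ \ge\ 0.
\end{align*}
The functions $u$, $1/u$ and $Lu=P_tLf$ are bounded, so (H.3) shows that $W/t$ is bounded on $\M\times(0,s^2]$. Letting $\delta\to0$ in \eqref{max}, we obtain $W\le0$.

Now take $t=s^2$. Since $\alpha\ge\max\{1,3/(2\rho_2)\}$, the inequality $W\le0$ gives
\[
|\nabla v|_s^2\le\alpha\Big(\Gamma(v)+\frac{2\rho_2}3t\,\Gamma^Z(v)\Big)\le\alpha^2\Big(\partial_tv+\frac{m\alpha}{2s^2}\Big).
\]
Therefore, by the arithmetic-geometric mean inequality,
\[
|\nabla v|_s\le\frac{2s}{\alpha^2}|\nabla v|_s^2+\frac{\alpha^2}{8s}\le2s\,\partial_tv+\frac Ns.
\]
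Multiply by $u$ and let $\ve\to0$.
\end{proof}

We first integrate \eqref{gradient} along a curve, in the manner of \cite{LY}.

\begin{corollary}[Harnack inequality]\label{C:harnack}
Let $f\ge0$ be bounded and continuous, and let $0<s<S$ with $KS^2\le1$. If $d_s(x,y)<S-s$, then
\begin{equation}\label{harnack}
P_{s^2}f(x)\le(S/s)^N\,P_{S^2}f(y).
\end{equation}
\end{corollary}

\begin{proof}
By dominated convergence we may assume that $f\in C_0^\infty(\M)$. Choose an $s$-subunit curve $\gamma:[s,S]\to\M$ from $x$ to $y$, which rests at $y$ if it arrives early. For $\sigma\ge s$ we have $|\nabla U|_s\le|\nabla U|_\sigma$. Thus \eqref{gradient} gives, for almost every $\sigma\in[s,S]$,
\[
\frac d{d\sigma}\Big(\sigma^NU(\gamma(\sigma),\sigma)\Big)\ge\sigma^N\Big(\frac N\sigma U+\partial_\sigma U-|\nabla U|_\sigma\Big)\ge0.\qedhere
\]
\end{proof}

Next we integrate \eqref{gradient} over $\M$. This calls for a standard integration by parts, which we prove so as not to depend on the differentiability of Lipschitz functions.

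\begin{lemma}\label{L:parts}
Let $\phi$ be bounded and $1$-Lipschitz, and let $u$ be smooth with $Lu,\sqrt{\Gamma(u)}\in L^1(\mu)$. Then
\[
\Big|\int_\M\phi\,Lu\,d\mu\Big|\le\int_\M\sqrt{\Gamma(u)}\,d\mu.
\]
\end{lemma}

\begin{proof}
The smooth, compactly supported vector field $V=h_k\Gamma(u,\cdot)$ has $\mu$-divergence $h_kLu+\Gamma(h_k,u)$. It satisfies $|Vg|\le w\sqrt{\Gamma(g)}$ for all smooth $g$, where $w=|h_k|\sqrt{\Gamma(u)}$. Its flow $\Phi$ therefore obeys $d(z,\Phi_\ve z)\le\ve\max_{0\le t\le\ve}w(\Phi_tz)$. By a change of variables,
\[
\Big|\int_\M\phi\,\big(h_kLu+\Gamma(h_k,u)\big)\,d\mu\Big|
=\lim_{\ve\to0^+}\frac1\ve\Big|\int_\M(\phi\circ\Phi_\ve-\phi)\,d\mu\Big|\le\int_\M w\,d\mu.
\]
Let $k\to\infty$, using (H.1) and dominated convergence.
\end{proof}

The idea of bounding displacement by the integral of the gradient goes back to Nash \cite{Na}; see also the duality argument of \cite{Le}, and \cite[Section 3]{BY}.

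\begin{corollary}\label{C:lipschitz}
Let $\phi$ be bounded and $1$-Lipschitz. If $s>0$ and $Ks^2\le1$, then at every point of $\M$
\begin{equation}\label{lipschitz}
|P_{s^2}\phi-\phi|\le2Ns.
\end{equation}
\end{corollary}

\begin{proof}
Let $0\le f\in C_0^\infty(\M)$ and $0<t\le s^2$. By \eqref{gradient},
\[
\sqrt{\Gamma(P_tf)}\le2\sqrt t\,P_tLf+\frac N{\sqrt t}P_tf.
\]
The first term on the right is integrable, with integral $2\sqrt t\int Lf\,d\mu=0$. Hence $\int\sqrt{\Gamma(P_tf)}\,d\mu\le Nt^{-1/2}\int f\,d\mu$. The symmetry of $P_t$ and Lemma \ref{L:parts} now give
\[
\Big|\int_\M f\,(P_{s^2}\phi-\phi)\,d\mu\Big|=\Big|\int_0^{s^2}\!\!\int_\M\phi\,LP_tf\,d\mu\,dt\Big|\le2Ns\int_\M f\,d\mu.
\]
This proves \eqref{lipschitz}, because $f$ is arbitrary and $P_{s^2}\phi-\phi$ is continuous.
\end{proof}

\section{Volume doubling property}

\begin{proof}[Proof of Theorem \ref{T:volume}]
Let $E\subset\M$ be nonempty and write $E_r=\{d(\cdot,E)<r\}$. Suppose that $r>0$ and $9Kr^2\le1$, and take
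\[
\phi=\max\{r-d(\cdot,E),0\},\qquad s=\frac r{4N}\le r,\qquad S=3r.
\]
For each $y\in E_{2r}$ there is $z\in E$ with $d_s(z,y)\le d(z,y)<2r\le S-s$. By \eqref{lipschitz} and \eqref{harnack},
\[
\frac r2=\phi(z)-2Ns\le P_{s^2}\phi(z)\le(12N)^NP_{S^2}\phi(y).
\]
We integrate over $y\in E_{2r}$. Since $\int P_{S^2}\phi\,d\mu=\int\phi\,d\mu\le r\mu(E_r)$, the result is
\begin{equation}\label{neighborhood}
\mu(E_{2r})\le C_1\,\mu(E_r).
\end{equation}

Given $x$ and $R$, let $k=1+\lfloor3\sqrt KR\rfloor$ and $r=R/k$, so that $9Kr^2\le1$. For $j\ge1$ take $E=\{d(x,\cdot)\le(j-1)r\}$. The triangle inequality gives $E_r\subset B(x,jr)$, and cutting a subunit curve issued from $x$ gives $B(x,(j+1)r)\subset E_{2r}$. Thus \eqref{neighborhood} yields
\[
\mu(B(x,(j+1)r))\le C_1\,\mu(B(x,jr)).
\]
Applying this for $j=k,\dots,2k-1$, we get $\mu(B(x,2R))\le C_1^k\mu(B(x,R))$.
\end{proof}

\section{Distance comparison theorem}

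\begin{proof}[Proof of Theorem \ref{T:distance}]
Suppose first that $d_s(x,y)<s$ for some $s>0$ with $4Ks^2\le1$. The function $\phi=\min\{d(\cdot,y),d(x,y)\}$ is nonnegative, bounded and $1$-Lipschitz, with $\phi(x)=d(x,y)$ and $\phi(y)=0$. We use \eqref{lipschitz} at $x$, then \eqref{harnack} with $S=2s$, and then \eqref{lipschitz} at $y$:
\begin{equation}\label{oneline}
d(x,y)\le2Ns+P_{s^2}\phi(x)\le2Ns+2^NP_{4s^2}\phi(y)\le2Ns+2^N\cdot4Ns=C_2s.
\end{equation}

For arbitrary $x,y$, let $T>d_\tau(x,y)$ and set
\[
a=\max\{2\sqrt K,4\tau K\},\qquad k=1+\lfloor aT\rfloor,\qquad s=\max\big\{T/k,\sqrt{\tau T/k}\big\}.
\]
Since $k\ge aT$, we have $4Ks^2\le1$. Cutting a $\tau$-subunit curve into $k$ equal parts, we find points $x=x_0,\dots,x_k=y$ with $d_\tau(x_{i-1},x_i)<T/k$. By \eqref{rescale},
\[
d_s(x_{i-1},x_i)<\max\{1,\tau/s\}\,T/k\le s.
\]
So \eqref{oneline} applies to each consecutive pair, and
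\[
d(x,y)\le C_2ks=C_2\max\{T,\sqrt{k\tau T}\}.
\]
Finally, $k\tau T\le\tau T+a\tau T^2$ and $a\tau\le(1+2\tau\sqrt K)^2$. Hence
\[
d(x,y)\le C_2\big(\sqrt{\tau T}+(1+2\tau\sqrt K)\,T\big),
\]
and we let $T$ decrease to $d_\tau(x,y)$.
\end{proof}

\begin{remark}
The term $\sqrt{\tau d_\tau}$ has the right dependence on $\tau$. On the Heisenberg group, take $L=X^2+Y^2$, $Z=[X,Y]$ and $\Gamma^Z(f)=(Zf)^2$. The distances from the identity to $\exp(zZ)$ satisfy $d=\sqrt{4\pi|z|}$ and $d_\tau\le|z|/\tau$, so that $d\ge\sqrt{4\pi\tau d_\tau}$ for every $\tau>0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li--Yau parabolic inequality}, Rev. Mat. Iberoam. \textbf{22} (2006), 683--702.

\bibitem{BB} F. Baudoin and M. Bonnefont, \emph{Sub-Riemannian balls in CR Sasakian manifolds}, Proc. Amer. Math. Soc. \textbf{141} (2013), 3919--3924.

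\bibitem{BBG} F. Baudoin, M. Bonnefont and N. Garofalo, \emph{A sub-Riemannian curvature-dimension inequality, volume doubling property and the Poincar\'e inequality}, Math. Ann. \textbf{358} (2014), 833--860.

\bibitem{BBGM} F. Baudoin, M. Bonnefont, N. Garofalo and I. H. Munive, \emph{Volume and distance comparison theorems for sub-Riemannian manifolds}, J. Funct. Anal. \textbf{267} (2014), 2005--2027; arXiv:1211.0221.

\bibitem{BG} F. Baudoin and N. Garofalo, \emph{Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries}, J. Eur. Math. Soc. \textbf{19} (2017), 151--219.

\bibitem{BY} F. Baudoin and G. Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973 (2026).

\bibitem{DLZ} Y. Ding, S. Liu and C. Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010 (2026).

\bibitem{FP} C. Fefferman and D. H. Phong, \emph{Subelliptic eigenvalue problems}, in: Conference on Harmonic Analysis in Honor of Antoni Zygmund, Wadsworth, 1983, 590--606.

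\bibitem{Le} M. Ledoux, \emph{A simple analytic proof of an inequality by P. Buser}, Proc. Amer. Math. Soc. \textbf{121} (1994), 951--959.

\bibitem{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Mu} F. M\"unch, \emph{Li--Yau inequality under $CD(0,n)$ on graphs}, arXiv:1909.10242 (2019).

\bibitem{NSW} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. \textbf{80} (1958), 931--954.

\bibitem{Zh} C. Zhou, \emph{Pointwise subexponential growth and near-diffusive displacement on bounded-degree graphs with non-negative Ollivier--Ricci curvature}, arXiv:2607.27162 (2026).

\end{thebibliography}

\end{document}
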